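\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\fa}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\allowdisplaybreaks

\title{Long-time hydrodynamic limit and cutoff profile \\
for two-dimensional Young diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We sharpen the hydrodynamic limit of Funaki and Sasada \cite{FS} for the
dynamics of two-dimensional Young diagrams, in both the uniform and the
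restricted uniform statistics. Let $N^2$ be the mean size in equilibrium.
For an arbitrary initial shape, the scaled diagram follows the hydrodynamic
equation, uniformly in space and throughout the time interval $[0,T_N]$, if
and only if $\log T_N=o(N)$. If the initial size is $O(N^2)$, the error on
any unit time interval is $O(N^{-1/2})$ with Gaussian tails, and this is
optimal. Under a tail condition on the initial diagram, we also show that the
solution of the equation determines the total variation distance from the
grandcanonical ensemble at all times. This yields a cutoff with a Gaussian
profile.
\end{abstract}

\section{Introduction}

The Young diagram of a partition $p=(p_1\ge p_2\ge\cdots)$ of size
$n(p)=\sum_ip_i$ is the region under the function
$\psi_p(u)=\sharp\{i;p_i>u\}$, $u\ge0$. The grandcanonical ensemble gives $p$
a probability proportional to $\e^{n(p)}$. It is defined either on all
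partitions (uniform statistics, U-case) or on those with distinct parts
(restricted uniform statistics, RU-case). Choose $\e=\e(N)$ so that the mean
size is $N^2$. By a theorem of Vershik \cite{V}, $\psi_p(Nu)/N$ then
concentrates, in the two respective cases, on the curves
\begin{equation}\label{eq:vershik}
\psi_U(u)=-\frac1\alpha\log(1-e^{-\alpha u}),\qquad
\psi_R(u)=\frac1\beta\log(1+e^{-\beta u}),
\end{equation}
where $\alpha=\pi/\sqrt6$ and $\beta=\pi/\sqrt{12}$.

Funaki and Sasada \cite{FS} let the diagram evolve by adding each admissible
square at rate $\e$ and deleting each admissible square at rate $1$. Under the
diffusive scaling they derived the respective equations
\begin{equation}\label{eq:FS}
\partial_t\psi=\Big(\frac{\psi'}{1-\psi'}\Big)'+\alpha\frac{\psi'}{1-\psi'},
\qquad
\partial_t\psi=\psi''+\beta\psi'(1+\psi').
\end{equation}
Their theorems give weak convergence at a fixed time, without a rate. The
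initial profile must be $C^1$, with $\psi_0'<0$ and $\psi_0(0+)=\infty$ in the
U-case and $\psi_0'(0)=-1/2$ in the RU-case. The empty diagram, for instance,
is excluded. For the same profiles, Funaki, Sasada, Sauer and Xie \cite{FSSX}
obtained the central limit theorem, on a fixed time interval and locally
uniformly in space.

Our aim is to determine for how long, and how accurately, the equations
\eqref{eq:FS} describe the dynamics. We admit all initial shapes and prove
that the hydrodynamic limit holds in the supremum norm exactly on the time
intervals of length $e^{o(N)}$. For initial size $O(N^2)$ we find the optimal
error bound, with constants independent of time. We then show that the
equations also govern the approach to equilibrium in total variation. From
the empty diagram in the U-case, for example, equilibrium is reached at the
microscopic time
$$
\frac{12}{\pi^2}N^2\Big(\log N-\frac12\log\log N+O(1)\Big),
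$$
and we compute the limit of the distance inside this window.

Section 2 describes both dynamics by lattice paths and states the results,
Theorems \ref{thm:hydro}, \ref{thm:rate} and \ref{thm:tv}. Section 3 recalls
the microscopic Hopf-Cole transformation of G\"artner \cite{G}, whose version
for the RU-case is due to \cite{FS}, and two couplings. In Section 4 we prove
the first two theorems. We work with the mild form of the transformed process,
as in \cite{BG}, \cite{FSSX}. The estimates do not deteriorate in time because
noise from the remote past comes from the tails of the diagram, where there
are few corners. The third theorem is proved in Section 5. Its plan, which is
to couple the process with one started from an exponential tilt of the
equilibrium, is taken from Lacoin \cite{L}. We tilt by a linear functional of
the Hopf-Cole variables, and show that this family of tilts is almost
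preserved by the dynamics.

Quantitative hydrodynamic limits were obtained by Jara and Menezes \cite{JM}
for weakly asymmetric exclusion on a torus over bounded times. For symmetric
models such as the zero-range process, \cite{MM}, \cite{MMM} give rates in
weak distances which are uniform in time. For weakly asymmetric exclusion on a
segment, Levin and Peres \cite{LP} found the order of the mixing time, and
Labb\'e and Lacoin \cite{LL} found its leading term and proved cutoff. Cutoff
profiles are known for symmetric exclusion \cite{L}, \cite{Che} and for a fixed
asymmetry \cite{BN}, \cite{HS}. We know of no earlier one under a weak
asymmetry. Here the volume is moreover infinite, the particle density
degenerates at infinity, and the slowest mode is the edge of a continuous
spectrum, which causes the term $\log\log N$. Other dynamics of Young diagrams
are studied in \cite{FSX}.

\section{Dynamics of Young diagrams and main results}

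In this section we put the two models into a common form and state our
theorems. We set
$$
(b,\Lambda,I,\kappa)=
\begin{cases}
(\alpha/2,\ \Z,\ \R,\ 1)&\text{in the U-case},\\
(\beta/2,\ \Z_+,\ \R_+,\ 1/2)&\text{in the RU-case},
\end{cases}
$$
where $\Z_+=\{0,1,\dots\}$ and $\R_+=[0,\infty)$.

\subsection{Lattice paths}

Let $\Omega$ be the set of paths $H:\Z\to\Z$ with steps $\pm1$ such that
$H(x)=|x|$ for large $|x|$. In the RU-case we also require $H$ to be even.
Paths are interpolated linearly. Diagrams are in bijection with $\Omega$ as
follows. In the U-case, the graph of $H$ is the image under
$(u,y)\mapsto(u-y,u+y)$ of the staircase boundary of the diagram, continued
along the axes. In the RU-case, $H(x)=x+2\psi_p(x)$ for $x\in\Z_+$. In both
cases the size is $n(H)=\frac12\sum_{x\in\Lambda}(H(x)-|x|)$.

Let $c_+(x)$ and $c_-(x)$ be the indicators that $H$ has a local minimum and a
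local maximum at $x$, respectively, and put $\bar c=c_++c_-$. We call $x$ a
corner if $\bar c(x)=1$. The path $H^x$ is obtained by adding
$2c_+(x)-2c_-(x)$ to $H(x)$, and is kept even in the RU-case. The dynamics of
\cite{FS}, accelerated by $N^2$, is the Markov process $H_t$ with generator
$$
L_NF=N^2\sum_{x\in\Lambda}\{\e c_+(x)+c_-(x)\}\nabla_xF,\qquad
\nabla_xF(H)=F(H^x)-F(H).
$$
It is reversible under the grandcanonical ensemble
$\mu(H)=\mu_N(H)\propto\e^{n(H)}$. The scaled height is
$h_t^N(v)=H_t(Nv)/N$, $v\in\R$.

Let $\mathcal H$ be the set of $1$-Lipschitz functions $h$ on $\R$, even in
the RU-case, such that $h(v)-|v|\to0$ as $|v|\to\infty$. Note that $h(v)-|v|$
is then non-negative and monotone on each half line. For $h\in\mathcal H$ we
define
\begin{equation}\label{eq:S}
S_th=b^{-1}\log\big(e^{tA}e^{bh}\big),\qquad A=\partial_v^2-b^2.
\end{equation}
This solves $\partial_th=h''-b(1-(h')^2)$. The Vershik curves
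\eqref{eq:vershik} both correspond to $h_*(v)=b^{-1}\log(2\cosh bv)$.

\subsection{Hydrodynamic limit over long times}

\begin{thm}\label{thm:hydro}
Let $h_0\in\mathcal H$ and $T_N\ge1$, and assume that
$\|h_0^N-h_0\|_\infty\to0$ in probability. Then
$$
\sup_{0\le t\le T_N}\|h_t^N-S_th_0\|_\infty\longrightarrow0
\quad\text{in probability}
$$
if and only if $N^{-1}\log T_N\to0$.
\end{thm}

\begin{rem}
This contains Theorems 2.1 and 2.2 of \cite{FS}. Their hypotheses give
pointwise convergence of $h_0^N$, which is uniform by the Lipschitz property
and monotonicity. For $t>0$, the function $h=S_th_0$ is smooth and $|h'|<1$,
see Subsection 4.2. Define $\psi$ by $h(u-\psi(t,u))=u+\psi(t,u)$ in the
U-case and by $h(u)=u+2\psi(t,u)$ in the RU-case. By the chain rule, $\psi$
solves \eqref{eq:FS} with the boundary conditions of \cite{FS}. Uniform
convergence of $h_t^N$ gives locally uniform convergence of the original
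scaled height functions on $(0,\infty)$.
\end{rem}

The next theorem gives the size of the error
$\Delta_N(t)=\|h_t^N-S_th_0^N\|_\infty$.

\begin{thm}\label{thm:rate}
There is $c_0>0$, and for every $K>0$ there are $C$ and $N_0$, such that the
following holds for all $N\ge N_0$ and all initial diagrams of size at most
$KN^2$. \\
{\rm(1)} For all $t\ge0$ and $1\le r\le2\sqrt N$,
$$
\PP\Big[\sup_{t\le s\le t+1}\Delta_N(s)>\frac{Cr}{\sqrt N}\Big]\le e^{-r^2}.
$$
{\rm(2)} For $N^3\le T\le e^N$, with probability at least $1-1/N$,
$$
c_0\sqrt{\frac{\log T}N}\le\sup_{0\le t\le T}\Delta_N(t)
\le C\sqrt{\frac{\log T}N}.
$$
\end{thm}

\begin{rem}
Neither the order $N^{-1/2}$ nor the Gaussian form of the tail in {\rm(1)} can
be improved. To see this, let $t\to\infty$ and use \eqref{eq:lower} below.
\end{rem}

\subsection{Total variation distance}

For a deterministic initial diagram, we compare the quantities
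$$
d_N(t)=\|\PP[H_t\in\cdot\,]-\mu_N\|_{\rm TV},\qquad
\si_N(t)=\frac{\sqrt N}2\big\|e^{bS_th_0^N}-e^{bh_*}\big\|_{L^2(I)}.
$$
The second is computed from the hydrodynamic equation alone. Let $\Phi$ be the
standard normal distribution function.

\begin{thm}\label{thm:tv}
Assume that $h_0^N$ converges uniformly to some $h_0\ne h_*$ and that, for
some $K,\theta>0$,
\begin{equation}\label{eq:tail}
h_0^N(v)-|v|\le Ke^{-(b+\theta)|v|},\qquad v\in\R,\ N\ge1.
\end{equation}
Then
\begin{equation}\label{eq:tv}
\lim_{N\to\infty}\sup_{t\ge0}
\big|d_N(t)-\{2\Phi(\si_N(t)/2)-1\}\big|=0.
\end{equation}
The time $t_N^*$ defined by $\si_N(t_N^*)=1$ is asymptotic to
$(\log N)/2b^2$, and
$$
\lim_{N\to\infty}d_N(t_N^*+s)=2\Phi(e^{-b^2s}/2)-1,\qquad s\in\R.
$$
If moreover $m_0:=\int_\R(e^{bh_0}-e^{bh_*})dv\ne0$, then
\begin{equation}\label{eq:tN}
t_N^*=\frac1{2b^2}\Big\{\log N-\frac12\log\log N
+\log\frac{\kappa bm_0^2}{8\sqrt\pi}\Big\}+o(1).
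\end{equation}
\end{thm}

\begin{rem}
Condition \eqref{eq:tail} holds for all diagrams contained in a square of side
$O(N)$. It also allows tails heavier than those of the Vershik curve, which
decay like $e^{-2b|v|}$. For the empty diagram, $m_0=-2/b$. We make no claim
about $d_N$ when \eqref{eq:tail} fails.
\end{rem}

\section{Hopf-Cole transformation and couplings}

This section collects the tools common to the proofs. From now on $N$ is
large, $\ell=\log N$, and $c,C$ are positive constants independent of $N$. We
write $\e=e^{-2\ga}$. Lemmas 3.1 and 3.2 of \cite{FS} state that
$\e=1-2b/N+O(\ell/N^2)$, that is,
\begin{equation}\label{eq:gamma}
N\ga=b+O(\ell/N).
\end{equation}
We put $v=x/N$ for $x\in\Z$, and regard a function $f$ on $\R$ also as the
lattice function $f(x/N)$. Let $w\equiv1$, except that $w(0)=1/2$ in the
RU-case, and set
$$
\lan f,g\ran=\frac1N\sum_{x\in\Lambda}w(x)f(x)g(x),\qquad
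\|f\|_1=\lan1,|f|\ran.
$$
In the RU-case this is applied to even functions, and is half of the
corresponding sum over $\Z$.

\subsection{Hopf-Cole transformation}

Set $Z(x)=e^{\ga H(x)}$. Inspecting the possible shapes of $H$ at $x$, one
finds
\begin{gather}\label{eq:HC}
L_NZ(x)=N^2(1-\e)\{c_+(x)-c_-(x)\}Z(x)=A_NZ(x),\\
A_Nf(x):=N^2\big\{\sqrt\e\,(f(x+1)+f(x-1))-(1+\e)f(x)\big\}.\notag
\end{gather}
The operator $A_N$ is symmetric and annihilates $e^{\pm\ga x}$. We put
$Z_*(x)=2\cosh\ga x$ and $Y=Z-Z_*$.

Let $P_t(x,y)$ be the kernel of $e^{tA_N}$ on $\Z$, and let
$\la_N=N^2(1-\sqrt\e)^2=b^2+O(\ell/N)$. Then $e^{\la_Nt}P_t$ is the kernel of
a symmetric random walk, and $q_t(y-x):=e^{\ga(y-x)}P_t(x,y)$ is that of the
walk with rates $N^2$ to the right and $\e N^2$ to the left. Both
characteristic functions have modulus at most $e^{-cN^2t\xi^2}$ on
$[-\pi,\pi]$. Fourier inversion gives, for the $k$th difference $q_t^{(k)}$
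of $q_t$,
\begin{equation}\label{eq:kernel}
P_t(x,y)\le\frac{Ce^{-\la_Nt}}{\sqrt{1+N^2t}},\qquad
\|q_t^{(k)}\|_\infty\le C(N\sqrt t)^{-k-1},\quad k=0,1,2.
\end{equation}

Each site flips at rate at most $N^2$. Hence, for fixed $N$, the moments of
$e^{-\ga|x|}Z_t(x)$ are bounded uniformly in $x$ and locally uniformly in $t$,
and \eqref{eq:HC} gives
\begin{equation}\label{eq:mild}
Z_t(x)=P_tZ_0(x)+\int_0^t\sum_{y\in\Z}P_{t-s}(x,y)\,dM_s(y).
\end{equation}
The martingale $M(y)$ jumps only when $y$ flips, and by at most $CZ(y)/N$. Its
bracket grows at rate at most $CZ(y)^2\bar c(y)$. Different sites of $\Lambda$
never flip together. In the RU-case $M(-y)=M(y)$, which only costs a factor $2$
in the estimates below.

We use the following martingale inequality, see \cite[Lemma 2.1]{vdG}. If
$M_0=0$ and the jumps of $M$ are bounded by $j$, then for $a,Q>0$,
\begin{equation}\label{eq:bern}
\PP[\,|M_t|\ge a,\ \lan M\ran_t\le Q\,]\le2\exp\{-a^2/2(Q+ja)\}.
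\end{equation}
Finally, for $x\ge0$ the path has $(H(x)-x)/2$ downward steps to the right of
$x$, and every corner is an endpoint of a downward step. Therefore
\begin{equation}\label{eq:corner}
\sum_{y>x}\bar c(y)\le H(x)-x,
\end{equation}
and symmetrically on the negative side.

\subsection{Two couplings}

Attach to each $x\in\Lambda$ two Poisson clocks, with rates $\e N^2$ and
$N^2$, which trigger the upward and downward flips when these are possible.
In the \emph{basic coupling}, two paths $H,H'$ use the same clocks. This
preserves each relation $H\le H'+2k$, $k\in\Z$, so that
$\|H_t-H_t'\|_\infty$ is non-increasing.

In the \emph{second coupling}, the paths share the clocks at $x$ while
$H(x)=H'(x)$, and use independent clocks otherwise. Let $\tilde L$ be its
generator and put $D=\|Z-Z'\|_1$. Contraction estimates of the following type
go back to \cite{W}, \cite{GPR}; see also \cite{LP}, \cite{LL}.

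\begin{lem}\label{lem:couple}
We have $\tilde LD\le-\la_ND$, and hence $\EE[D_t]\le e^{-\la_Nt}D_0$.
\end{lem}

\begin{proof}
Let $f=Z-Z'$, which has finite support. If $f(x)\ne0$, a single flip cannot
reverse its sign, since $H(x)-H'(x)$ is even. Thus
$\tilde L|f(x)|={\rm sgn}(f(x))A_Nf(x)$. If $f(x)=0$, then
$$
\tilde L|f(x)|=N^2(1-\e)Z(x)\{|c_+-c_+'|+|c_--c_-'|\}(x)=|A_Nf(x)|
$$
by \eqref{eq:HC}. In both cases $\tilde L|f(x)|\le A_N|f|(x)$. It remains to
note that $\lan1,A_N|f|\ran=-\la_ND$.
\end{proof}

\section{Proof of Theorems \ref{thm:hydro} and \ref{thm:rate}}

We first prove Theorem \ref{thm:rate}, by estimating the two terms of
\eqref{eq:mild}. Until Subsection 4.5 we assume $n(H_0)\le KN^2$, and
constants may depend on $K$.

\subsection{Uniform estimate on the size}

Let $\Xi(\ga)=\sum_He^{-2\ga n(H)}$. It equals $\prod_k(1-\e^k)^{-1}$ in the
U-case and $\prod_k(1+\e^k)$ in the RU-case. Comparison with integrals gives
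\begin{equation}\label{eq:Xi}
0\le\log\Xi(\ga)\le C/\ga,\qquad(\log\Xi)''(\ga)\le C/\ga^3.
\end{equation}

\begin{lem}\label{lem:size}
There is an integer $K'\ge K$ such that $\mu(n>K'N^2)\le e^{-6N}$ and, for all
$t\ge0$,
$$
\PP\big[\sup_{t\le s\le t+N+1}n(H_s)>K'N^2\big]\le e^{-6N}.
$$
\end{lem}

\begin{proof}
By \eqref{eq:Xi}, $\mu(n\ge k)\le e^{-\ga k}\Xi(\ga/2)\le e^{CN-\ga k}$. A
diagram of size $k$ admits at most $k+1$ new squares. Counting the expected
number of jumps from size $k$ to $k+1$, we see that the stationary process
exceeds size $k$ during the given interval with probability at most
$\{1+(N+1)N^2(k+1)\}\mu(n\ge k)$. Conditioning on the starting point costs a
factor $1/\mu(H_0)\le e^{CN}$. Take $k=K'N^2$ with $K'$ large.
\end{proof}

If $n(H)\le K'N^2$, then $H(x)=|x|$ for $|x|\ge K'N^2$. Moreover, the function
$h^N(v)-|v|$ is $2$-Lipschitz, is monotone on each half line and has bounded
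integral. Together with \eqref{eq:corner}, this gives
\begin{equation}\label{eq:few}
h^N(v)-|v|\le\frac C{1+|v|},\qquad
\sum_{|y|\ge N\rho}\bar c(y)\le\frac{CN}{1+\rho},\quad\rho\ge0.
\end{equation}

\subsection{The deterministic term}

For $h\in\mathcal H$, put $F=e^{b(h-h_*)}$ and
$\omega_\pm(v)=e^{\pm bv}/(2\cosh bv)$. Let $W_t=2bt+\sqrt2B_t$, where $B$ is
a Brownian motion. Writing $e^{bh}=(e^{bv}+e^{-bv})F$ in \eqref{eq:S}, we get
\begin{equation}\label{eq:rep}
e^{b(S_th-h_*)(v)}=\sum_\pm\omega_\pm(v)\,E[F(v\pm W_t)].
\end{equation}
Hence $S_th-h_*$ vanishes at infinity. For $t>0$ and $z=e^{tA}e^{bh}$, we also
have $bz\pm z'=e^{tA}(b(1\pm h')e^{bh})>0$, so that $|(S_th)'|<1$. Thus $S_t$
maps $\mathcal H$ into itself. It is a contraction for $\|\cdot\|_\infty$,
since \eqref{eq:S} is monotone and commutes with adding constants.

\begin{lem}\label{lem:det}
Let $h=h_0^N$. For all $t\ge0$, $0\le s\le1$ and $x\in\Z$,
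\begin{gather*}
\|S_th-h_*\|_\infty\le\frac C{1+t},\qquad
\|S_{t+s}h-S_th\|_\infty\le C\sqrt s,\\
\Big|\frac{P_tZ_0(x)}{Z_*(x)}-e^{b(S_th-h_*)(v)}\Big|\le\frac C{\sqrt N}.
\end{gather*}
\end{lem}

\begin{proof}
We have $F=e^{b(h-|v|)}/(1+e^{-2b|v|})\ge1/2$. By \eqref{eq:few},
$|F(v)-1|\le C/(1+|v|)$, and the Lipschitz constant and the total variation of
$F$ are at most $C$. The second estimate follows from \eqref{eq:rep}.

If $v\le-bt/2$, then $\omega_+(v)\le e^{-ct}$. Otherwise $v+W_t\ge bt/2$
except with probability $C/t$, by Chebyshev's inequality. Thus
$\omega_+(v)E|F(v+W_t)-1|\le C/(1+t)$. The other term of \eqref{eq:rep} is
symmetric, and the first estimate follows.

The ratio $P_tZ_0/Z_*$ is also given by the right hand side of \eqref{eq:rep},
after two changes. First, $b$ is replaced by $N\ga$ in $F$ and $\omega_\pm$,
which changes them by $O(\ell/N)$ uniformly. Secondly, $W_t$ is replaced by
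$W_t^N$, where $NW_t^N$ has law $q_t$. This variable has mean
$(2b+O(\ell/N))t$ and variance $(1+\e)t$. For $t\ge\sqrt N$, the preceding
argument shows that both expressions are $1+O(N^{-1/2})$. For $t\le1/N$, both
are $F(v)+O(N^{-1/2})$. For the remaining $t$, the Berry-Esseen theorem shows
that the distribution functions of $W_t^N$ and $W_t$ differ by at most
$$
\frac CN\big(t^{-1/2}+1+\ell\sqrt t\big)\le\frac C{\sqrt N}.
$$
Since $F$ has bounded variation, the third estimate follows.
\end{proof}

\subsection{The martingale term}

Let $\tau$ be the first time at which $n(H_s)>K'N^2$, and define
$$
m(t,x)=e^{-\ga|x|}\int_0^{t\wedge\tau}\sum_yP_{t-s}(x,y)\,dM_s(y).
$$
Let $\mathbb G_t$ be the set of $(s,x)$ with $s\in[t,t+1]\cap(t+N^{-2}\Z)$ and
$|x|\le K'N^2$. It has at most $CN^4$ points.

\begin{prop}\label{prop:mart}
There is $C_0$ such that, for all $t\ge0$ and $1\le r\le2\sqrt N$,
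$$
\PP\big[\max_{\mathbb G_t}|m|>C_0r/\sqrt N\big]\le e^{-r^2}/4.
$$
\end{prop}

\begin{proof}
By symmetry we consider $x\ge0$. Put
$$
k_s(x,y):=e^{-\ga x}P_s(x,y)e^{\ga|y|}=
\begin{cases}
q_s(y-x),&y\ge0,\\
e^{-2\ga x}q_s(x-y),&y<0.
\end{cases}
$$
Before $\tau$ we have $Z(y)\le Ce^{\ga|y|}$. Thus $m(t,x)$ is the terminal
value of a martingale with jumps at most $C/N$ and bracket at most
$C\int_0^{t\wedge\tau}\sum_yk_{t-s}(x,y)^2\bar c_s(y)ds$. We claim that, under
\eqref{eq:few},
\begin{equation}\label{eq:k2}
\sum_yk_s(x,y)^2\bar c(y)\le\frac CN
\min\Big\{\frac1{\sqrt s},\frac1{s(1+v+s)}\Big\}.
\end{equation}
The first bound follows from $k_s\le C/(N\sqrt s)$ and $\sum_yk_s\le2$. For the
second, let $\rho=(v+bs)/2$. The sites $|y|\ge N\rho$ contribute at most
$C/(Ns(1+\rho))$, by \eqref{eq:few}. For the other sites we use
$k_s\le C/(N\sqrt s)$ and
$$
\sum_{|y|<N\rho}k_s(x,y)\le e^{N\ga(\rho-v)-\la_Ns}\le e^{-c(v+s)}.
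$$
This proves \eqref{eq:k2}. Integrating over $s\in(0,\infty)$, we see that the
bracket of $m(t,x)$ is at most $CN^{-1}(1+v)^{-1/2}$.

Next consider $m(t',x')-m(t,x)$, where $t\le t'$, $x'\ge0$ and
$d:=|t-t'|^{1/2}+|x-x'|/N\le1$. It is again the terminal value of a martingale
with jumps at most $C/N$. By \eqref{eq:k2}, the times of integration later than
$t-d$ contribute at most $C\sqrt d/N$ to its bracket, and those earlier than
$t-1/d$ contribute at most $Cd/N$. For $d\le s\le1/d$, we use
\eqref{eq:kernel} and
$\|\partial_sq_s\|_\infty\le N^2\|q_s^{(2)}\|_\infty+CN\|q_s^{(1)}\|_\infty$
to get
$$
|k_{s+t'-t}(x',y)-k_s(x,y)|\le CdN^{-1}(s^{-1/2}+s^{-1}).
$$
There are at most $CN$ corners, so these times contribute at most $Cd/N$.
Taking the geometric mean with the previous bound, we find that the bracket of
the increment is at most $CN^{-1}d^{1/4}(1+v)^{-1/4}$.

If $r\ge\ell$, then \eqref{eq:bern} and a union bound give the estimate
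$CN^4e^{-cC_0r^2}$, which suffices. If $r<\ell$, we use chaining in each block
$jN\le x\le(j+1)N$ of $\mathbb G_t$. Choose $2^{-i}$-nets for the metric $d$,
$0\le i\le C\ell$, with at most $C8^i$ points, the last net being the whole
block. Link each point of the $i$th net to a nearest point of the previous one.
Allow the value $C_0r/(2\sqrt N)$ on the first net, and the increment
$C_0r/(2(i+1)^2\sqrt N)$ along a link of level $i$. By \eqref{eq:bern}, some
allowance is exceeded with probability at most
$$
\sum_{i,j\ge0}C8^i\exp\Big\{-\frac{cC_0^2r^22^{i/4}(1+j)^{1/4}}{(i+1)^4}\Big\}
+CN^5e^{-c\sqrt N/\ell^2}.
$$
This is at most $e^{-r^2}/8$ when $C_0$ and $N$ are large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

\noindent{\it Step 1}.
We prove (1), first for $t\le N$. By Lemma \ref{lem:size}, $\tau>t+1$ except
with probability $e^{-6N}$. Before $\tau$ we have
$\log(Z_s/Z_*)=b(h_s^N-h_*)+O(\ell/N)$. Both quantities compared in the last
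estimate of Lemma \ref{lem:det} are at least $1/2$, and so is $Z_s/Z_*$. Hence
$$
|h_s^N(v)-S_sh_0^N(v)|\le C|m(s,x)|+C/\sqrt N,
$$
and Proposition \ref{prop:mart} controls the error on $\mathbb G_t$.

The number of flips at one site during a time $N^{-2}$ is dominated by a
Poisson variable of mean $1$. Except with probability $CN^4e^{-6r\sqrt N}$, it
is at most $6r\sqrt N$ at all sites and in all time steps of $\mathbb G_t$. By
the second estimate of Lemma \ref{lem:det} and the Lipschitz property, the
error bound extends to all $s\in[t,t+1]$ and $|v|\le K'N$. For $|v|\ge K'N$ the
error equals $S_sh_0^N(v)-|v|$, which decreases in $|v|$. This proves (1) for
$t\le N$, with the probability $e^{-r^2}/2$.

For $t>N$, we restart the process at time $t-N$. Its size is then at most
$K'N^2$ except with probability $e^{-6N}$, and we apply the above result with
$K'$ in place of $K$. On $[t,t+1]$, the restarted and the original solutions of
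the equation are both within $C/N$ of $h_*$, by Lemma \ref{lem:det}. Thus (1)
is proved. The upper bound in (2) follows by taking $r=2\sqrt{\log T}$ and
summing over unit intervals.

\smallskip
\noindent{\it Step 2}.
We show that, for some $C_1$ independent of $K$ and all $1\le r\le\sqrt N/C_1$,
\begin{equation}\label{eq:lower}
\mu_N(E)\ge e^{-C_1^2r^2/6},\qquad E:=\{H(0)\ge Nh_*(0)+2r\sqrt N\}.
\end{equation}
Apply (1) to the empty diagram and let $t\to\infty$. This gives
$\mu_{N'}(H(0)\ge N'h_*(0)-C\sqrt{N'})\ge1/2$ for all large $N'$. Take
$N'=N+\lceil C_2r\sqrt N\rceil$, with $C_2$ large and then $C_1$ so large that
$N'\le3N/2$. Then $\mu_{N'}(E)\ge1/2$. By \eqref{eq:gamma}, the parameter
$\ga'$ of $\mu_{N'}$ satisfies $|\ga'-\ga|\le CrN^{-3/2}$ and
$2\ga'-\ga\ge c/N$. The Cauchy-Schwarz inequality and \eqref{eq:Xi} yield
$$
\frac14\le\mu_N(E)\,\frac{\Xi(2\ga'-\ga)\,\Xi(\ga)}{\Xi(\ga')^2}
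\le\mu_N(E)\,e^{Cr^2}.
$$
Enlarging $C_1$, we obtain \eqref{eq:lower}.

\smallskip
\noindent{\it Step 3}.
Two distinct paths satisfy $D\ge cN^{-2}$, and two paths of size at most
$K'N^2$ satisfy $D\le e^{CN}$. By Lemmas \ref{lem:couple} and \ref{lem:size},
from any diagram of size at most $K'N^2$ the law at time $N^2$ is within
$2e^{-6N}$ of $\mu$ in total variation. Let $k=\lfloor T/N^2\rfloor$, so that
$T^{1/3}/2\le k\le e^N$. By the Markov property and Lemma \ref{lem:size}, the
law of $(H_{jN^2})_{1\le j\le k}$ is within $3ke^{-6N}$ of $\mu^{\otimes k}$.

Take $r=\sqrt{\log T}/C_1$ in \eqref{eq:lower}, so that $\mu(E)\ge T^{-1/6}$.
Then some $H_{jN^2}$ belongs to $E$, except with probability
$\exp(-T^{1/6}/2)+3e^{-5N}$. At that time $\Delta_N\ge r/\sqrt N$, by Lemma
\ref{lem:det}. This proves (2) with $c_0=1/C_1$.

\subsection{Proof of Theorem \ref{thm:hydro}}

For an integer $R\ge1$ and $h\in\mathcal H$, put
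$h^R=h\wedge\max\{|v|,2R-|v|\}$. Then $\|h^R-h\|_\infty\to0$ as $R\to\infty$,
and $(h_0^N)^R$ is the scaled height of a diagram of size at most $CR^2N^2$.
Run the process from this diagram under the basic coupling, and let
$\Delta_N^R(t)$ be its error as in Theorem \ref{thm:rate}. The basic coupling,
$S_t$ and the truncation all contract the supremum norm. Hence, for all $t$,
$$
\big|\,\|h_t^N-S_th_0\|_\infty-\Delta_N^R(t)\big|
\le2\|h_0^R-h_0\|_\infty+3\|h_0^N-h_0\|_\infty.
$$
If $\log T_N=o(N)$, we apply the upper bound of Theorem \ref{thm:rate}-(2) with
$T=T_N\vee N^3$, and let $N\to\infty$ and then $R\to\infty$. Otherwise
$T_N\ge e^{aN}$ along a subsequence, for some $0<a\le1$. Along it,
$\sup_{t\le T_N}\Delta_N^R(t)\ge c_0\sqrt a$ with probability tending to $1$.
Since $c_0$ does not depend on $R$, taking $R$ large shows that the convergence
fails.

\section{Proof of Theorem \ref{thm:tv}}

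Fix $\si>0$ and define $t_N$ by $\si_N(t_N)=\si$. Our main task is to show that
\begin{equation}\label{eq:goal}
\lim_{N\to\infty}d_N(t_N)=2\Phi(\si/2)-1.
\end{equation}
We construct a tilted measure whose typical paths are close to the process at
an earlier time $t_1$. We compute the evolution of this measure, and show that
the two processes can be made to meet before $t_N$.

We write $f\lesssim g$ if $|f|\le N^{o(1)}g$, where $o(1)$ is deterministic and
uniform in the space and time variables concerned. Note that $N\ga$ and $\la_N$
may be replaced by $b$ and $b^2$ in exponents, at the cost of a factor
$1+O(\ell^2/N)$, as long as $|v|,t\le C\ell$.

\subsection{Asymptotic behavior of the linear equation}

Put $u_t=e^{bS_th_0^N}-e^{bh_*}=e^{tA}u_0$. By \eqref{eq:tail},
$|u_0(v)|\le Ce^{-\theta|v|}$. Besides $\si_N$, we need the decreasing function
$\bar\si$ given by
\begin{equation}\label{eq:sbar}
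\bar\si(t)^2=\frac N{4b^2}\int_I\{(u_t')^2+b^2u_t^2\}dv,\qquad
\Gamma(t):=-\frac12\frac d{dt}\bar\si(t)^2
=\frac N{4b^2}\int_I(Au_t)^2dv.
\end{equation}

\begin{lem}\label{lem:time}
The time $t_N$ is well-defined and $t_N/\ell\to1/2b^2$. For each $s\in\R$,
both $\si_N(t_N+s)$ and $\bar\si(t_N+s)$ tend to $\si e^{-b^2s}$. If
$m_0\ne0$, then \eqref{eq:tN} holds.
\end{lem}

\begin{proof}
By Plancherel's formula,
\begin{equation}\label{eq:planch}
\si_N(t)^2=\frac{\kappa N}{8\pi}e^{-2b^2t}
\int_\R|\hat u_0(\xi)|^2e^{-2\xi^2t}d\xi,
\end{equation}
and $\bar\si(t)^2$ is obtained by inserting $1+\xi^2/b^2$ in the integral. As
$N\to\infty$, $u_0$ converges in $L^1(\R)$ to $e^{bh_0}-e^{bh_*}$. So
$\hat u_0$ converges uniformly to a real analytic function which is not
identically zero. Hence, for every $\xi_0>0$ and large $N$, the integral in
\eqref{eq:planch} lies between $c(\xi_0)e^{-2\xi_0^2t}$ and $C$. Since $\si_N$
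decreases strictly and continuously to $0$, the first assertion follows.

At $t=t_N+s$, the region $|\xi|>2\xi_0$ contributes $O(e^{-6\xi_0^2t})$ to
either integral, which is negligible in comparison. Letting $\xi_0\downarrow0$
gives the second assertion. If $m_0\ne0$, the integral is asymptotic to
$m_0^2\sqrt{\pi/2t}$, and this gives \eqref{eq:tN}.
\end{proof}

Decreasing $\theta$ if necessary, we assume $\theta\le b/400$. We set
$$
\de=\frac\theta{4000b},\quad t_1=t_N-\frac{\de\ell}{b^2},\quad
t_2=\frac\ell{b^2},\quad R=\frac\ell{100b},\quad
V=\frac{\ell+2\log\ell}{2b}.
$$
Thus $e^{-b^2t_1}\lesssim N^{-1/2+\de}$, $e^{bR}=N^{1/100}$,
$e^{bV}=\ell\sqrt N$ and $V\le(b+\theta)t_1$. Convolution with the heat kernel
gives
$$
|\partial_v^ku_t(v)|\le Ce^{-b^2t}\min\{1,e^{\theta^2t-\theta|v|}\},
\qquad t\ge1,\ 0\le k\le6.
$$
Therefore, for $t\in[t_1,t_2]$ and $k\le6$,
\begin{equation}\label{eq:u}
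\partial_v^ku_t\lesssim N^{-1/2+\de},\qquad
\partial_v^ku_t(v)\lesssim N^{-1/2-9\de}e^{-\theta|v|/2}
\quad\text{if }|v|\ge R-1.
\end{equation}

\subsection{Estimates under the grandcanonical ensemble}

\begin{lem}\label{lem:insert}
Let $x\in\Lambda$, with $x\ne0$ in the RU-case. There is a map
$\iota_x:\Omega\to\Omega$ such that $\|\iota_xH-H\|_\infty\le4$ and
$\mu[c_+(x)Z(x)^2F]=\mu[F\circ\iota_x]$ for all $F\ge0$.
\end{lem}

\begin{proof}
We insert a local minimum at $x$. For $y\in\Lambda$ with $y<x$, $y=x$ and
$y>x$, respectively, let $\iota_xH(y)$ be
\begin{align*}
&H(y+1)+1,&&H(x),&&H(y-1)+1&&\text{in the U-case},\\
&H(y)+2,&&H(x-1)+1,&&H(y-2)+2&&\text{in the RU-case}.
\end{align*}
This is a bijection from $\Omega$ onto $\{c_+(x)=1\}$. Summing the heights
gives $n(\iota_xH)=n(H)+\iota_xH(x)$. The identity follows, since
$Z(x)^2=\e^{-H(x)}$.
\end{proof}

Let $\mathcal R$ be the set of paths with the following three properties.
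\begin{itemize}
\item[(a)] $H(x)=|x|$ for $|x|\ge NV$.
\item[(b)] $\|Y\|_\infty\le\ell^3/\sqrt N$.
\item[(c)] Every interval $J\subset\Lambda\cap[-NV,NV]$ with
$\sum_{x\in J}e^{-2\ga|x|}\ge\ell^2$ contains a corner.
\end{itemize}

\begin{lem}\label{lem:eq}
{\rm(1)} For $x\in\Z$ and $1\le r\le\sqrt N$, we have
$\mu[Z(x)^2]\le C\sqrt Ne^{2\ga|x|}$ and
$$
\mu\big(|Y(x)|>r/\sqrt N\big)\le
C\sqrt N\exp\big\{-c\min(r^2,r\sqrt Ne^{-\ga|x|})\big\}.
$$
{\rm(2)} If $f$ is deterministic and supported in $|x|\le NR$, then
$$
\mu\big(|\lan f,c_\pm Z^2-1\ran|>N^{-1/4}\|f\|_\infty\big)\le\exp(-N^{1/5}).
$$
{\rm(3)} $\mu(\mathcal R)\to1$.
\end{lem}

\begin{proof}
Let $\eta(x)$ be the indicator that $H(x)<H(x-1)$. In the RU-case the variables
$\eta(x)$, $x\ge1$, are independent with means $1/(1+e^{2\ga x})$. In the
U-case, $\mu$ is the product measure on $\{0,1\}^\Z$ with means
$1/(1+e^{\ga(2x-1)})$, conditioned on the vanishing of
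$\sum_{x\ge1}\eta(x)-\sum_{x\le0}(1-\eta(x))$. By the Jacobi triple product
identity, this difference equals $k$ with probability proportional to
$e^{-\ga k^2}$; see also \cite{BB}. The conditioning event thus has probability
at least $c/\sqrt N$. We may therefore use the product measure, at the cost of
a factor $C\sqrt N$.

(1) By symmetry let $x\ge0$. Then $H(x)=x+2\Sigma$, where
$\Sigma=\sum_{y>x}\eta(y)$. Under the product measure, its mean satisfies
$2\ga E\Sigma=\log(1+e^{-2\ga x})+O(e^{-2\ga x}/N)$. Hence
$E\Sigma\le CNe^{-2\ga x}$ and
$$
Z(x)/Z_*(x)=\exp\{2\ga(\Sigma-E\Sigma)+O(e^{-2\ga x}/N)\}.
$$
The event in question thus forces $|\Sigma-E\Sigma|\ge cr\sqrt Ne^{-\ga x}$,
and Bernstein's inequality applies. The moment bound follows from
$Ee^{4\ga\Sigma}\le\exp\{(e^{4\ga}-1)E\Sigma\}\le C$.

(2) Let $\|f\|_\infty=1$. By (1) with $r=N^{1/8}$, replacing $Z$ by $Z_*$ makes
an error $o(N^{-1/4})$, except with probability $\exp(-cN^{1/4})$. Under the
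product measure, $E[c_\pm(x)]Z_*(x)^2=1+O(1/N)$ for $x\ne0$. The sum
$\lan f,c_\pm Z_*^2\ran$ depends on $O(N\ell)$ independent variables, each of
which changes it by at most $CN^{1/50-1}$. We conclude by the bounded
differences inequality.

(3) If $H(x)\ne|x|$, then $H$ has a local minimum at some $y$ with $|y|>|x|$.
Lemma \ref{lem:insert} gives $\mu[c_+(y)]\le e^{-2\ga|y|}$. So (a) fails with
probability at most $CNe^{-2bV}=C/\ell^2$. Property (b) follows from (a) for
$|x|\ge NV$, and from (1) with $r=\ell^3$ for the other $x$. Under the product
measure, the events $\{c_+(x)=1\}$ for even $x\in\Lambda\setminus\{0\}$ are
independent and have probabilities at least $ce^{-2\ga|x|}$. Hence (c) fails
with probability at most $N^3e^{-c\ell^2}$.
\end{proof}

\subsection{Weighted estimate for the process}

Theorem \ref{thm:rate} controls $Y_t-u_t$ only after multiplication by
$e^{-b|v|}$. We now remove this factor.

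\begin{prop}\label{prop:weight}
For each $t\in[t_1,t_N]$, with probability tending to $1$ uniformly in $t$, the
path $H_t$ has property {\rm(a)} and
$$
\|Y_t-u_t\|_\infty+\|Y_t-u_t\|_1\lesssim N^{-1/2}.
$$
\end{prop}

\begin{proof}
{\it Step 1}. We begin with the mean $\EE Y_s=P_sY_0$. By \eqref{eq:tail},
$H_0(x)=|x|$ for $|v|\ge C\ell$, and
$$
|Y_0(x)|\le Ce^{-\theta|v|},\qquad\|Y_0-u_0\|_\infty\le C\ell/N.
$$
Write $u_0=e^{b|v|}f-e^{-b|v|}$, where $f=e^{b(h_0^N-|v|)}-1$ is monotone on
each half line. Integration by parts and \eqref{eq:tail} show that the total
variation of $u_0$ is at most $C$. The Berry-Esseen theorem, used as in Lemma
\ref{lem:det}, therefore gives
\begin{equation}\label{eq:mean}
\|P_tY_0-u_t\|_\infty\le C\ell^2/N.
\end{equation}

Since $e^{\pm\theta v}$ are eigenfunctions of $A_N$, we have for $s\le C\ell$
$$
|P_sY_0(x)|\le Ce^{-\theta|v|-(b^2-\theta^2)s}
=Ce^{-b|v|}e^{(b-\theta)(|v|-(b+\theta)s)}.
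$$
Put $V_s=V+b(t-s)$. Using $V\le(b+\theta)t$ and
$(b-\theta)(2b+\theta)\le2b^2$, we obtain
\begin{equation}\label{eq:env}
\EE[Z_s(x)-e^{\ga|x|}]\le Ce^{-b|v|+2b^2(t-s)},\qquad
0\le s\le t+2,\quad|v|\le V_s+2.
\end{equation}

{\it Step 2}. The initial size is $O(N^2)$ by \eqref{eq:tail}, so that Lemma
\ref{lem:size} provides a constant $K'$. Let $\tau$ now be the first time $s$
at which $n(H_s)>K'N^2$, or $H_s(x)\ne|x|$ for some $|x|\ge NV_s$. We show that
$\PP[\tau\le t]\to0$.

For an integer $0\le j\le t$, consider the non-negative martingale
$$
\sum_yP_{j+2-s}(\lfloor NV_j\rfloor,y)\{Z_s(y)-e^{\ga y}\},
\qquad0\le s\le j+1.
$$
By \eqref{eq:env}, its mean is at most $Ce^{bV_j-2bV}$. Suppose that $H_s(x)>x$
for some $s\in[j,j+1]$ and $x\ge NV_s$. Then $H_s(y)\ge y+2$ for all
$y\le NV_s$. By the central limit theorem, the kernel gives mass at least $c$
to $[N(V_s-1),NV_s]$. So the martingale is at least $ce^{bV_j}/N$ at time $s$.
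By Doob's inequality, this has probability at most $CNe^{-2bV}=C/\ell^2$.
Summing over $j$ and both sides, and using Lemma \ref{lem:size}, we get
$\PP[\tau\le t]\le C/\ell$.

{\it Step 3}. Before $\tau$, the corners lie in $|y|\le NV_s+1$, and
$Z_s(y)\le Ce^{\ga|y|}$. By \eqref{eq:corner},
$$
U_s:=\frac{1_{\{s<\tau\}}}N\sum_yZ_s(y)^2\bar c_s(y)
\le C+\frac CN\sum_{j\in\Z,\,|j|\le V_s+1}e^{2b|j|}\{H_s(jN)-|j|N\}.
$$
Since $\ga(H(x)-|x|)\le e^{-\ga|x|}Z(x)-1$, the bound \eqref{eq:env} gives
$\EE U_s\le C\ell e^{2b^2(t-s)}$. Stop the stochastic integral in
\eqref{eq:mild} at $\tau$. By \eqref{eq:kernel}, its bracket is bounded,
simultaneously for all $x$, by
$$
CN\int_0^t\frac{e^{-2b^2(t-s)}U_s}{1+N^2(t-s)}\,ds.
$$
This variable has mean at most $C\ell^2/N$, so it is at most $\ell^3/N$ with
probability tending to $1$. The jumps of the stopped integral are bounded by
$Ce^{-b^2(t-s)+bV_s}/N=C\ell/\sqrt N$. By \eqref{eq:bern} and a union bound,
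with probability tending to $1$,
$$
|Y_t(x)-P_tY_0(x)|\le\ell^3/\sqrt N\quad\text{for all }|x|\le N\ell^2.
$$
For $|x|>N\ell^2$, on $\{\tau>t\}$ we have $Y_t(x)=-e^{-\ga|x|}$, while
$|u_t(v)|\le Ce^{-\theta|v|}$. These sites are negligible in both norms.
Together with \eqref{eq:mean}, this proves the proposition.
\end{proof}

\subsection{Tilted measures}

Let $0\le\chi\le1$ be a smooth even function which equals $1$ for $|v|\le R-1$
and $0$ for $|v|\ge R$, with derivatives bounded uniformly in $N$. Write
$[z]_B=(z\wedge B)\vee(-B)$, and take $B=N^{7\de/2}$. For $t\in[t_1,t_2]$ and
$a\in\R$, we define
$$
\fa_t=-\frac N{4b^2}\chi Au_t,\qquad X_t=\lan\fa_t,Y\ran,\qquad
g_{t,a}=\exp\Big\{a[X_t]_B-\frac{a^2}2\bar\si(t)^2\Big\}.
$$
Here $X_t$ and $g_{t,a}$ are functions on $\Omega$. We have
$(A-\partial_t)Au_t=0$, and $(A_N-A)f$ is bounded by $C\ell/N$ times the
$C^4$-norm of $f$. Hence \eqref{eq:u} gives
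\begin{equation}\label{eq:phi}
\fa_t\lesssim N^{1/2+\de},\qquad
(A_N-\partial_t)\fa_t\lesssim N^{1/2-9\de}.
\end{equation}

Let $G_t$ be the set of paths such that $|Y(x)|\le N^{-1/2+2\de}$ for all
$|x|\le NR+1$, and
$|\lan\fa_t^2,c_\pm Z^2-1\ran|\le N^{-1/4}\|\fa_t\|_\infty^2$ for both signs.
By Lemma \ref{lem:eq},
\begin{equation}\label{eq:bad}
\mu(G_t^c)\le\exp(-cN^{4\de}).
\end{equation}
Consequently, a function with $L^2(\mu)$-norm at most $N^Ce^{CB}$ has an
integral over $G_t^c$ which is smaller than every power of $N$.

On $G_t$ we have $X_t\lesssim N^{3\de}$, and $Z(x)\le CN^{1/100}$ for
$|x|\le NR$. If moreover $c_\pm(x)=1$, then
\begin{equation}\label{eq:grad}
\nabla_xX_t=\pm\frac{2b}{N^2}w(x)\fa_t(v)Z(x)\{1+O(\ell/N)\}=o(1/N).
\end{equation}
In particular, the truncation at $B$ is inactive on $G_t$ and after one flip.

Let $\nu$ be the probability measure proportional to $g_{t_1,1}\mu$. Let
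$\nu_t$ be the law at time $t$ of the process started from $\nu$ at time $t_1$.

\begin{prop}\label{prop:tilt}
For each $a\in\R$, uniformly in $t\in[t_1,t_2]$,
\begin{equation}\label{eq:tilt}
\mu[g_{t,a}]\to1,\qquad\|d\nu_t/d\mu-g_{t,1}\|_{L^1(\mu)}\to0.
\end{equation}
Moreover, $\|\nu_{t_N}-\mu\|_{\rm TV}\to2\Phi(\si/2)-1$, and
$\nu_t(\mathcal R)\to1$ uniformly in $t\in[t_N-1,t_N]$.
\end{prop}

\begin{proof}
On $G_t$, the identities \eqref{eq:HC} and \eqref{eq:sbar} give
\begin{align*}
\frac{(L_N-\partial_t)g_{t,a}}{g_{t,a}}
={}&a\lan(A_N-\partial_t)\fa_t,Y\ran-a^2\Gamma(t)\\
&+N^2\sum_{x\in\Lambda}\{\e c_+(x)+c_-(x)\}
\big(e^{a\nabla_xX_t}-1-a\nabla_xX_t\big).
\end{align*}
The first term is $\lesssim N^{-7\de}$, by \eqref{eq:phi}. By \eqref{eq:grad},
the definition of $G_t$ and \eqref{eq:u}, the last line equals successively, up
to errors $O(N^{-7\de})$,
$$
\frac{2a^2b^2}N\lan\fa_t^2,\bar cZ^2\ran,\qquad
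\frac{4a^2b^2}N\lan\fa_t,\fa_t\ran,\qquad a^2\Gamma(t).
$$
Thus $|(L_N-\partial_t)g_{t,a}|\le N^{-6\de}g_{t,a}$ on $G_t$. The function
$g_{t,a}$ is at most $e^{|a|B}$ and depends on $O(N\ell)$ heights. By Lemma
\ref{lem:eq}-(1), the $L^2(\mu)$-norm of $(L_N-\partial_t)g_{t,a}$ is therefore
at most $N^Ce^{|a|B}$. In view of \eqref{eq:bad},
\begin{equation}\label{eq:approx}
\|(L_N-\partial_t)g_{t,a}\|_{L^1(\mu)}\le N^{-6\de}(1+\mu[g_{t,a}]).
\end{equation}

Since $\mu[L_Ng_{t,a}]=0$, the right hand side also bounds
$|\frac d{dt}\mu[g_{t,a}]|$. At $t=t_2$ we have $|\fa_t|\le C$ and
$\bar\si(t)^2\le C/N$, so that $\mu[g_{t_2,a}]\to1$. Gronwall's lemma, on an
interval of length $O(\ell)$, gives the first limit in \eqref{eq:tilt}. By
reversibility, $d\nu_t/d\mu$ evolves under the semigroup of $L_N$, which is a
contraction on $L^1(\mu)$. So the second limit follows from \eqref{eq:approx}
and Duhamel's formula.

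By the first limit and Lemma \ref{lem:time}, the moment generating function of
$[X_{t_N}]_B$ under $\mu$ tends to $e^{a^2\si^2/2}$. Also,
$\mu[g_{t,1}^2]=e^{\bar\si(t)^2}\mu[g_{t,2}]\le C$ for $t\in[t_N-1,t_N]$.
Hence, with a standard normal variable $\mathcal N$,
$$
\|\nu_{t_N}-\mu\|_{\rm TV}\longrightarrow
\tfrac12E|e^{\si\mathcal N-\si^2/2}-1|=2\Phi(\si/2)-1.
$$
The same bound gives $\nu_t(\mathcal R^c)\le C\mu(\mathcal R^c)^{1/2}+o(1)$,
which tends to $0$.
\end{proof}

We next show that $\nu$ is concentrated around $u_{t_1}$. The proof is an
integration by parts in the spirit of Stein's method, cf.\ \cite{Cha}.

\begin{lem}\label{lem:nu}
With $\nu$-probability tending to $1$, $\|Y-u_{t_1}\|_1\lesssim N^{-1/2}$.
\end{lem}

\begin{proof}
We omit the index $t_1$ and write $g=d\nu/d\mu$, so that $g\le2e^B$. If
$H\in G$ and $\|H'-H\|_\infty\le6$, then
$X(H')-X(H)\lesssim N^{-1/2+\de+1/100}$, and hence $g(H')\le2g(H)$. Lemma
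\ref{lem:insert} and \eqref{eq:bad} now give
\begin{equation}\label{eq:ins}
\mu\big[c_+(x)Z(x)^2\{g(H)+g(H^x)\}\big]\le C,\qquad x\in\Lambda.
\end{equation}
For $x=0$ in the RU-case, use instead that $Z(0)\le C$ on $G$.

Fix $x\in\Lambda$. Let $\mathcal G(y)=e^{-\ga|x-y|}/(N(1-\e))$, to which we add
the reflected term $e^{-\ga|x+y|}/(N(1-\e))$ in the RU-case. Then
$f(x)=\lan\mathcal G,-A_Nf\ran$ for bounded $f$ (even in the RU-case), and
$\|\mathcal G\|_\infty+\|\mathcal G\|_1\le C$. For bounded $F$, detailed
balance gives $\mu[c_-(y)Z(y)F]=\mu[c_+(y)Z(y)F(H^y)]$. Taking $f=Y$ and using
\eqref{eq:HC}, we obtain
\begin{equation}\label{eq:ibp}
\mu[FY(x)]=N(1-\e)\sum_{y\in\Lambda}w(y)\mathcal G(y)\,
\mu[c_+(y)Z(y)\nabla_yF].
\end{equation}
The sum converges absolutely, by Lemma \ref{lem:insert}. We apply this to
$F=g\Theta$, where $\Theta=[\sqrt N(Y(x)-u(v))]_1$, and write
$$
\nabla_yF=g(H^y)\nabla_y\Theta+\Theta\nabla_yg.
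$$
The first part vanishes unless $y=x$, and $|\nabla_x\Theta|\le CZ(x)/\sqrt N$.
By \eqref{eq:ins}, it contributes at most $C/\sqrt N$ to \eqref{eq:ibp}.

The second part vanishes unless $|y|\le NR$. We may restrict it to $G$, as
noted after \eqref{eq:bad}. By \eqref{eq:grad}, and then by Lemma
\ref{lem:eq}-(2) with $f=\mathcal G\fa$, it contributes
$$
\frac{4b^2}N\nu\big[\Theta\lan\mathcal G\fa,c_+Z^2\ran\big]+o(N^{-1/2})
=\frac{4b^2}N\lan\mathcal G,\fa\ran\,\nu[\Theta]+o(N^{-1/2}).
$$
By \eqref{eq:u}, $4b^2\fa/N=-A_Nu+o(N^{-1/2})$ uniformly. So this contribution
is $u(v)\nu[\Theta]+o(N^{-1/2})$. We have shown that
$\nu[\Theta\,(Y(x)-u(v))]\le C/\sqrt N$. Since
$|z|\le z[\sqrt Nz]_1+N^{-1/2}$, it follows that
$\nu[|Y(x)-u(v)|]\le C/\sqrt N$ for every $x$.

Markov's inequality now controls the sites $|x|\le N\ell^2$. By \eqref{eq:ins},
$\nu[c_+(y)]\le Ce^{-2\ga|y|}$. Thus, with probability tending to $1$,
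$H(x)=|x|$ at all other sites, and these are negligible as in Proposition
\ref{prop:weight}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tv}}

Take $H_{t_1}'$ with law $\nu$, independent of $H_{t_1}$, and run the second
coupling from time $t_1$ on. By Proposition \ref{prop:tilt}, \eqref{eq:goal}
will follow once we prove $\PP[D_{t_N}>0]\to0$. As in \cite{L}, \cite{LL}, we
first use the drift of $D$ and then its fluctuations.

\smallskip
\noindent{\it Step 1}.
By Proposition \ref{prop:weight} and Lemma \ref{lem:nu}, the event
$E_0=\{D_{t_1}\le N^{-1/2+\de/4}\}$ has probability tending to $1$. Put
$D_*=N^{-1/2-\de/2}$. Lemma \ref{lem:couple} and the choice of $t_1$ give
\begin{equation}\label{eq:small}
\EE[D_t;E_0]\le CN^{-\de/4}D_*,\qquad t\in[t_N-1,t_N].
\end{equation}
Call a pair $(H,H')$ \emph{good} if $H$ has property (a),
$\|Y\|_\infty\le N^{-1/2+\de/8}$, and $H'\in\mathcal R$. On $[t_N-1,t_N]$ we
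have $u_t\lesssim N^{-1/2}$. By Propositions \ref{prop:weight} and
\ref{prop:tilt}, the probability that $(H_t,H_t')$ is good tends to $1$,
uniformly on this interval.

\smallskip
\noindent{\it Step 2}.
We claim that $\tilde L\sqrt D\le0$ for all pairs, and that
\begin{equation}\label{eq:sqrt}
\tilde L\sqrt D\le-N^{-1/2-\de/4}D^{-1/2}\quad\text{for good pairs with }D>0.
\end{equation}
For a good pair, let $\mathcal D=\{x\in\Lambda;H(x)\ne H'(x)\}$, which lies in
$[-NV,NV]$. Let $\mathcal C$ be the set of sites in $\mathcal D$ which are
corners of $H$ or of $H'$. Each maximal interval $J$ of $\mathcal D$ meets
$\mathcal C$. This is clear if $0\in J$ in the RU-case, since $0$ is then a
corner. In the other cases the paths agree at the two sites adjacent to $J$,
so they cannot both be affine between these sites.

For $x\in J$, let $y$ be a nearest point of $J\cap\mathcal C$, and put
$k=|x-y|\wedge N$. The $k$ sites next to $y$ in the direction of $x$ contain no
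corner of $H'$. By (c), $k\le C\ell^2e^{2\ga|y|}$. Since $|x-y|\le2NV$, we get
$|x-y|\le C\ell^3e^{2\ga|y|}$. Therefore
$$
\sum_{y\in\mathcal C}e^{2\ga|y|}\ge c\ell^{-3}\,\sharp\mathcal D
\ge c\ell^{-3}N^{3/2-\de/8}D,
$$
where the last inequality uses $\|Z-Z'\|_\infty\le2N^{-1/2+\de/8}$.

At each $y\in\mathcal C$, one of the paths flips alone at rate at least
$\e N^2$. The new value $D'$ of $D$ satisfies
$cN^{-2}e^{\ga|y|}\le|D'-D|\le CD$. The upper bound holds because $y$ already
contributes at least $cN^{-2}\max\{Z(y),Z'(y)\}$ to $D$. Now sum the identity
$$
\sqrt{D'}-\sqrt D=\frac{D'-D}{2\sqrt D}
-\frac{(D'-D)^2}{2\sqrt D(\sqrt{D'}+\sqrt D)^2}
$$
over all transitions, weighted by their rates. By Lemma \ref{lem:couple}, the
first terms have a non-positive sum. Since $\{D=0\}$ is absorbing, this gives
$\tilde L\sqrt D\le0$ for all pairs. For a good pair, the second terms
contribute at most $-cD^{-3/2}N^{-2}\sum_{y\in\mathcal C}e^{2\ga|y|}$, and
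\eqref{eq:sqrt} follows.

\smallskip
\noindent{\it Step 3}.
Apply Dynkin's formula to $\sqrt D$, with localization and Fatou's lemma. By
\eqref{eq:sqrt} and \eqref{eq:small},
\begin{align*}
\int_{t_N-1}^{t_N}&\PP[E_0,\ (H_t,H_t')\text{ is good},\ 0<D_t\le D_*]\,dt\\
&\le N^{1/2+\de/4}\sqrt{D_*}\;\EE\big[\sqrt{D_{t_N-1}};E_0\big]
\le N^{-\de/4}.
\end{align*}
Together with Step 1, this shows that
$\PP[D_{t_N}>0]\le\int_{t_N-1}^{t_N}\PP[D_t>0]dt\to0$. Thus \eqref{eq:goal}
holds for every $\si>0$.

Both $d_N(t)$ and $2\Phi(\si_N(t)/2)-1$ are non-increasing in $t$ and take
values in $[0,1]$. Apply \eqref{eq:goal} to finitely many $\si$, chosen so that
the values $2\Phi(\si/2)-1$ form a fine mesh of $[0,1]$. This gives
\eqref{eq:tv}. The remaining assertions follow from Lemma \ref{lem:time} with
$\si=1$, and Theorem \ref{thm:tv} is proved.

\end{document}
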